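\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{remark}{Remark}
\newcommand{\ex}{{\rm ex}}
\newcommand{\eps}{\varepsilon}

\title{Generalized Tur\'an problem for a clique and a forbidden tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree with $k$ edges and let $n=ak+b$ with $0\le b<k$. A conjecture of Gerbner and Palmer
states that, for $r\ge3$, an $n$-vertex $T$-free graph has at most $a\binom kr+\binom br$ copies of $K_r$.
We prove this for every tree, every $n$ and every $r\ge r_0$, where $r_0$ is an absolute constant, and we
find all extremal graphs in this range. We also show that, for every sufficiently large tree and every $n$,
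the graph $aK_k\cup K_b$ maximizes the total number of cliques. The conjecture remains open for
$3\le r<r_0$.
\end{abstract}

\section{Introduction}\label{sec1}

A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. We write $N_r(G)$ for the number of
$r$-cliques of $G$. The generalized Tur\'an number $\ex(n,K_r,F)$, whose systematic study was begun by Alon
and Shikhelman \cite{AS}, is the largest value of $N_r(G)$ over all $n$-vertex $F$-free graphs $G$.

Throughout, $T$ is a tree with $k$ edges. For $n=ak+b$ with $0\le b\le k$, put
\[
f_r(n)=a\binom kr+\binom br .
\]
When $k$ divides $n$, the two possible choices of $b$ give the same value. The disjoint union
$aK_k\cup K_b$ has no component with more than $k$ vertices, so $\ex(n,K_r,T)\ge f_r(n)$. For $r\ge 3$ this
bound is known to be exact for the two extreme trees. For the star it was conjectured by Gan, Loh and
Sudakov \cite{GLS}, who reduced the problem to triangles.

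\begin{theo}[Chase \cite{Chase}]\label{thstar}
For $r\ge3$ and all $n$, $\ex(n,K_r,K_{1,k})=f_r(n)$.
\end{theo}

A short proof was later found by Chao and Dong \cite{CD}. For the path $P_{k+1}$ with $k$ edges, Luo
\cite{Luo} obtained the upper bound $\frac nk\binom kr$, and the remainder term was settled afterwards.

\begin{theo}[Chakraborti and Chen \cite{CC}]\label{thpath}
For $r\ge3$ and all $n$, $\ex(n,K_r,P_{k+1})=f_r(n)$.
\end{theo}

The following common generalization is a clique counterpart of the Erd\H os--S\'os problem.

\begin{conj}[Gerbner and Palmer \cite{GP}]\label{conj}
For every tree $T$ with $k$ edges, every $r\ge3$ and every $n$, we have $\ex(n,K_r,T)=f_r(n)$.
\end{conj}

Only $r\le k$ is of interest, since $K_{k+1}$ contains $T$. Gerbner, Methuku and Palmer \cite{GMP} showed
that the Erd\H os--S\'os edge bound, for $T$ and its subtrees, implies $\ex(n,K_r,T)\le\frac nk\binom kr$.
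This equals $f_r(n)$ when $k$ divides $n$, but it does not detect the remainder. Further cases of
Conjecture \ref{conj} were recently established by Zhou and Yuan \cite{ZY} and by Zhao and Peng \cite{ZP}.
To our knowledge, the formula for arbitrary $T$ and $n$ has so far been available only when $r$ is close to
$k$.

We show that a lower bound on $r$ that does not depend on the tree is enough.

\begin{theo}\label{main}
There is an absolute constant $r_0$ with the following property. Let $T$ be a tree with $k$ edges, let
$r_0\le r\le k$, and let $n=ak+b$ with $0\le b<k$. Then
\[
\ex(n,K_r,T)=a\binom kr+\binom br .
\]
If $b\ge r$, the only extremal graph is $aK_k\cup K_b$. If $b<r$, the extremal graphs are the graphs
$aK_k\cup G'$, where $G'$ is any graph on $b$ vertices.
\end{theo}

The same method applies when cliques of all orders are counted together. Let $N(G)=\sum_{r\ge1}N_r(G)$.

\begin{theo}\label{total}
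There is an absolute constant $k_0$ such that, for every tree $T$ with $k\ge k_0$ edges and every
$n=ak+b$ with $0\le b<k$, each $n$-vertex $T$-free graph $G$ satisfies $N(G)\le N(aK_k\cup K_b)$.
\end{theo}

\begin{remark}
Theorem \ref{main} does not prove Conjecture \ref{conj} for $3\le r<r_0$. The constant $r_0$ depends only
on the constant $\gamma$ of Lemma \ref{HRSW}, and we have not tried to optimize it. Theorem \ref{total}
extends a theorem of Cutler and Radcliffe \cite{CR} from stars to all large trees. Neither proof uses the
Erd\H os--S\'os bound.
\end{remark}

\begin{remark}
Our plan is the one used by Fang, Zhu and Chen \cite{FZC} for $\{P_k,K_m\}$-free graphs, which builds on the
disintegration of Kopylov \cite{Kop} and Luo \cite{Luo}. One deletes vertices that carry few cliques,
describes the remaining core by a theorem on graphs of large minimum degree, and compares the result with
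the number of cliques per vertex in a union of small components. For general trees we have no
classification of the core, and the deleted vertices cannot be neglected, because the answer is sensitive
to a single vertex. The new ingredient is Theorem \ref{struct}. It finds a nearly complete piece of the
core in which the cliques that are missing outnumber the cliques that leave the piece.
\end{remark}

Section \ref{sec2} collects the tools. Section \ref{sec3} proves Theorem \ref{struct}, and Section
\ref{sec4} derives Theorems \ref{main} and \ref{total} from it.

\section{Preliminaries}\label{sec2}

We write $|G|$, $\delta(G)$ and $\Delta(G)$ for the order, minimum degree and maximum degree of $G$. The
neighborhood of a vertex $v$ is $\Gamma(v)$, and $\Gamma[v]=\Gamma(v)\cup\{v\}$. For a set or subgraph $S$,
let $d_S(v)$ be the number of neighbors of $v$ in $S$. For $U\subseteq V(G)$, let $m_r(U)$ be the number of
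$r$-cliques of $G$ that meet $U$.

The function $f_r$ is nondecreasing, and the convexity of binomial coefficients gives
\begin{equation}\label{super}
f_r(x+y)\ge f_r(x)+f_r(y).
\end{equation}

\begin{lem}[Havet, Reed, Stein and Wood \cite{HRSW}]\label{HRSW}
There is a constant $\gamma>0$ such that every graph $G$ with $\Delta(G)\ge m$ and
$\delta(G)\ge(1-\gamma)m$ contains every tree with $m$ edges.
\end{lem}

\begin{lem}[Cutler and Radcliffe \cite{CR}]\label{CRlem}
If $|G|=ak+b$ with $0\le b<k$ and $\Delta(G)\le k-1$, then $N(G)\le N(aK_k\cup K_b)$.
\end{lem}

The next inequality is due to Chao and Dong, and it is also used for forbidden trees in \cite{ZP}. We
include a proof because we need the case of equality.

\begin{lem}[Chao and Dong \cite{CD}]\label{CDlem}
For every graph $G$ and every $r\ge3$,
\[
\sum_{v}m_r(\Gamma[v])\le\sum_v\binom{d(v)+1}{r}.
\]
If equality holds and $\delta(G)\ge r-1$, then every component of $G$ is complete.
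\end{lem}

\begin{proof}
We count pairs $(v,Q)$, where $Q$ is an $r$-clique meeting $\Gamma[v]$. At most $\sum_v\binom{d(v)}{r-1}$
pairs have $v\in Q$.

If $v\notin Q$, then $v$ has $j\ge1$ neighbors in $Q$. For each such neighbor $u$, give weight $1/j$ to the
pair $(u,R)$, where $R=(Q\setminus\{u\})\cup\{v\}\subseteq\Gamma(u)$. A fixed pair $(u,R)$ receives weight
$\sum 1/(1+d_R(v))$, summed over those $v\in R$ for which $R\setminus\{v\}$ is a clique. If $R$ is a clique,
this weight is $1$. Otherwise each such $v$ lies in every non-edge of $R$. Then either there is at most one
such $v$, or $R$ has exactly one non-edge and the weight is $2/(r-1)$. So the weight is always at most $1$,
and at most $\sum_u\binom{d(u)}r$ pairs have $v\notin Q$. Adding the two bounds gives the inequality.

Equality forces every $(r-1)$-subset of every neighborhood to be a clique. If $\delta(G)\ge r-1$, every
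neighborhood is then a clique, so every component is complete.
\end{proof}

We also use three standard facts.

\begin{lem}\label{facts}
Let $T$ be a tree with $k$ edges.

{\rm (i)} For every integer $q$ with $1\le q\le k$, there are a vertex $z$ of $T$ and a union $F$ of
components of $T-z$ with $q\le|F|<2q$.

{\rm (ii)} In a $T$-free graph, every copy of $K_k$ is a component.

{\rm (iii)} If a graph $G$ has no subgraph of minimum degree greater than $d$, then its vertices can be
ordered so that each has at most $d$ later neighbors. In particular, $N_j(G)\le|G|\binom d{j-1}$ for all
$j\ge1$.
\end{lem}

\begin{proof}
(i) Root $T$, and let $z$ be a deepest vertex with at least $q$ proper descendants. The subtree at each
child of $z$ has at most $q$ vertices. Add these subtrees one at a time until there are at least $q$
vertices.

(ii) If an edge leaves the clique, map a leaf of $T$ to its outer end and the neighbor of that leaf to its
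inner end. The rest of $T$ fits in the clique.

(iii) Repeatedly remove a vertex of minimum degree, and count each clique at its first vertex.
\end{proof}

\section{$T$-free graphs with a core of large minimum degree}\label{sec3}

Fix a constant $\gamma\le1/100$ for which Lemma \ref{HRSW} holds, and put
\[
\eta=\gamma/20,\qquad \eps=\eta/100,\qquad L=\lfloor(1-\eps)k\rfloor .
\]
We call $k$ \emph{large} if it exceeds a suitable constant depending only on $\gamma$. A clique
\emph{crosses} a set $S$ if it has a vertex in $S$ and a vertex outside $S$.

\begin{theo}\label{struct}
Let $T$ be a tree with $k$ edges, where $k$ is large, and let $G$ be a $\{T,K_k\}$-free graph. Suppose that
$G$ has nonempty induced subgraphs $H$ and $K$ with
\[
\delta(H)>L,\qquad |G|-|H|<k,\qquad \delta(K)>L,\qquad |K|\le k .
\]
Then there are a set $S\subseteq V(G)$ of size $s>(1-\eps)k$ and a real number $J>0$ such that:

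{\rm (1)} $k-J\le s\le k+2.5J$;

{\rm (2)} $N_r(G[S])\le\frac sk\binom kr$ for $r\ge1$, and
$N_r(G[S])\le\left(1-\frac Jk\right)\binom kr$ for $r\ge4$;

{\rm (3)} at most $11k^2J$ edges cross $S$, and for $r\ge3$ at most $125kJ\binom L{r-2}$ cliques of order
$r$ cross $S$.
\end{theo}

We first define $S$ and $J$. We identify $K$ with its vertex set, and let
\[
S=\{u\in V(G): d_K(u)\ge(1-\eta)k\},\qquad s=|S| .
\]
Since $\delta(K)>(1-\eps)k$, we have $K\subseteq S$ and $s>(1-\eps)k$. The graph $G[V(H)\cup S]$ has minimum
degree at least $(1-\eta)k$, so by Lemma \ref{HRSW} its maximum degree is at most $k-1$. As fewer than $k$
vertices lie outside $H$,
\begin{equation}\label{deg}
d_S(x)\le k-1\quad\text{and}\quad d_G(x)<2k\qquad\text{for all }x\in S .
\end{equation}
Each vertex of $K$ therefore has fewer than $\eps k$ neighbors in $S\setminus K$. Counting the edges between
$K$ and $S\setminus K$ gives $(1-\eta)k\,|S\setminus K|\le\eps k^2$, so
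\begin{equation}\label{size}
|S\setminus K|\le2\eps k,\qquad s\le(1+2\eps)k .
\end{equation}

For $x\in S$, define
\[
\mu_x=s-1-d_S(x),\qquad D_x=k-1-d_S(x).
\]
Thus $\mu_x$ is the number of non-neighbors of $x$ in $S\setminus\{x\}$, and $D_x\ge0$ by \eqref{deg}. Let
$\mu$ and $D$ be the averages of $\mu_x$ and $D_x$ over $S$, so that $D=k-s+\mu$. By \eqref{size}, we have
$\mu_x\le3\eps k$ for $x\in K$, and
\begin{equation}\label{mu}
\mu_x+1\le2\eta k\quad\text{for all }x\in S,\qquad \mu\le4\eps k .
\end{equation}
Finally, put
\[
J=D+0.4\mu=k-s+1.4\mu .
\]

The next two lemmas count the cliques inside $S$ and the cliques that cross $S$.

\begin{lem}\label{inside}
Assertion {\rm (2)} of Theorem \ref{struct} holds.
\end{lem}

\begin{proof}
Write $N_r=N_r(G[S])$. By \eqref{deg}, $N_r=0$ for $r>k$, and for $2\le r\le k$ an $(r-1)$-clique of $G[S]$
lies in at most $k-r+1$ cliques of order $r$ in $G[S]$. Hence $rN_r\le(k-r+1)N_{r-1}$, which means that
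$N_r/\binom kr$ is nonincreasing in $r$. This ratio is $s/k$ at $r=1$. It remains to show that it is at
most $1-J/k$ at $r=4$.

The set $S$ contains $\bar e=\mu s/2$ non-edges, and each lies in $\binom{s-2}2$ subsets of size four. By
\eqref{mu}, a non-edge shares an end with at most $4\eta k$ others. Two non-edges lie together in $s-3$
subsets of size four if they share an end, and in one otherwise. By the Bonferroni inequality, the number
of $4$-subsets of $S$ that contain a non-edge is at least
\[
\bar e\binom{s-2}2-\frac{\bar e}2\,(4\eta ks+\bar e)
\ \ge\ \bar e\left(\binom{s-2}2-3\eta ks\right)\ \ge\ 0.98\,\bar e\binom{s-2}2 .
\]
Here we used $\bar e\le2\eps ks$, $\eta\le1/2000$, and the fact that $k$ is large. Since
$\bar e\binom{s-2}2=\frac{6\mu}{s-1}\binom s4$, we obtain
\[
N_4\le\binom s4\left(1-\frac{5.88\mu}{s-1}\right)
\le\binom s4\left(1-\frac{5.6\mu}{s-3}\right)
\le\binom s4\prod_{i=0}^3\left(1-\frac{1.4\mu}{s-i}\right)=\binom{k-J}4 .
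\]
As $J\ge0$ and $k-J=s-1.4\mu\ge4$, the last term is at most $(1-J/k)\binom k4$.
\end{proof}

Let $\nu=\lfloor2\mu\rfloor$, and for $x\in S$ define the positive integer
\[
p_x=D_x+\nu+1 .
\]
By \eqref{mu} and the degree bounds in $K$ and $S$,
\begin{equation}\label{p}
p_x\le9\eps k\quad(x\in K),\qquad p_x\le2\eta k\quad(x\in S).
\end{equation}
Moreover,
\begin{equation}\label{sump}
\sum_{x\in S}(p_x-1)\le s(D+2\mu)\le5sJ .
\end{equation}

\begin{lem}\label{cross}
Let $x\in S$. If $p_x=1$, then $x$ has no neighbor outside $S$. Let $r\ge3$, and let $\mathcal Q_x$ be the
family of $r$-cliques that contain $x$ and cross $S$, where for $x\notin K$ we include only those that are
disjoint from $K$. Then
\[
|\mathcal Q_x|\le24(p_x-1)\,\frac kL\binom L{r-2}.
\]
\end{lem}

\begin{proof}
Write $p=p_x$, $X=\Gamma(x)\cap S$ and $Y=\Gamma(x)\setminus S$.

\medskip
\noindent\textbf{Claim 1.} Let $z\in V(T)$, and let $F$ be a union of components of $T-z$ with $|F|\le4p$.
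Then no copy of $F$ in $G[X\cup Y]$ uses $p$ or more vertices of $Y$.

\medskip
Suppose there is such a copy, and let $W$ be the set of its vertices in $X$. Then
$|W|\le|F|-p\le3p\le6\eta k$. Put $G_1=G[X\setminus W]$. By \eqref{mu}, at most $8\eta k$ vertices of $S$ lie
outside $G_1$, so
\[
\delta(G_1)\ge(1-9\eta)k\ge(1-\gamma)k .
\]
At least half of the vertices $u\in S$ satisfy $\mu_u\le2\mu$, and hence $\mu_u\le\nu$. One of them lies in
$G_1$. Therefore $\Delta(G_1)\ge m$, where
\[
m=|G_1|-1-\nu=k-p-|W|-1 .
\]
Since $1\le m\le k$, Lemma \ref{HRSW} shows that $G_1$ contains every tree with $m$ edges. So it contains
every forest with at most $k-p-|W|$ vertices. The forest $T-z-V(F)$ has $k-|F|\le k-p-|W|$ vertices, so it
has a copy in $G_1$, and this copy is disjoint from the copy of $F$. We have found $T-z$ inside
$\Gamma(x)$. Mapping $z$ to $x$ gives a copy of $T$, a contradiction. This proves Claim 1.

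\medskip
If $p=1$, apply Lemma \ref{facts}(i) with $q=1$. The forest $F$ is a single vertex, so Claim 1 gives
$Y=\varnothing$ and $\mathcal Q_x=\varnothing$. From now on assume $p\ge2$.

\medskip
\noindent\textbf{Claim 2.} The set $Y$ can be ordered so that each vertex has fewer than $2p$ later
neighbors in $Y$. Moreover, there are at most $8pk$ edges between $X$ and $Y$.

\medskip
Take $F$ from Lemma \ref{facts}(i) with $q=p$. A subgraph of $G[Y]$ of minimum degree at least $2p$ would
contain $F$ by greedy embedding, contrary to Claim 1. So Lemma \ref{facts}(iii) gives the ordering.

Next take $F$ with $q=2p$. Suppose that the bipartite graph between $X$ and $Y$ has a subgraph of minimum
degree at least $4p$. We can embed $F$ greedily in this subgraph, placing a largest color class of each
component in $Y$. This uses at least $p$ vertices of $Y$, again contrary to Claim 1. Hence the bipartite
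graph has at most $4p|X\cup Y|$ edges, and $|X\cup Y|<2k$ by \eqref{deg}. This proves Claim 2.

\medskip
Let $X'=X$ if $x\in K$, and let $X'=X\setminus K$ otherwise. For $y\in Y$, let $Z_y$ consist of the
neighbors of $y$ in $X'$ and the later neighbors of $y$ in $Y$. A clique of $\mathcal Q_x$ whose first vertex
in $Y$ is $y$ has its other $r-2$ vertices, apart from $x$ and $y$, in $Z_y$. Thus
$|\mathcal Q_x|\le\sum_{y\in Y}\binom{|Z_y|}{r-2}$.

Since $y\notin S$, we have $d_K(y)<(1-\eta)k$. By \eqref{size} and \eqref{p},
\[
|Z_y|\le
\begin{cases}
(1-\eta)k+2\eps k+18\eps k,&\text{if }x\in K,\\
2\eps k+4\eta k,&\text{if }x\notin K .
\end{cases}
\]
In both cases $|Z_y|\le L$, so $\binom{|Z_y|}{r-2}\le\frac{|Z_y|}L\binom L{r-2}$. Finally, Claim 2 and
$|Y|<2k$ give
\[
\sum_{y\in Y}|Z_y|\le4pk+8pk\le24(p-1)k ,
\]
and the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{struct}.}
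Both $D$ and $\mu$ are nonnegative. If $J=0$, then $\mu=0$ and $s=k$, so $G[S]=K_k$, which is excluded.
Hence $J>0$. We have $k-s\le J$ by the definition of $J$, and $s-k=\mu-D\le2.5J$. This proves (1), and (2) is
Lemma \ref{inside}.

By Lemma \ref{cross} and \eqref{deg}, each $x\in S$ has at most $2k(p_x-1)$ neighbors outside $S$. By
\eqref{sump} and \eqref{size}, at most $10ksJ\le11k^2J$ edges cross $S$.

Now let $r\ge3$. Every $r$-clique that crosses $S$ belongs to some $\mathcal Q_x$: choose $x$ in $K$ if the
clique meets $K$, and in $S\setminus K$ otherwise. By Lemma \ref{cross} and \eqref{sump}, the number of these
cliques is at most
\[
120\,sJ\,\frac kL\binom L{r-2}\le125\,kJ\binom L{r-2}.
\]
This proves (3). \hfill$\square$

\section{Generalized Tur\'an number}\label{sec4}

Let $k\ge r\ge3$ with $k$ large, and put $\lambda=\frac1k\binom kr$. This is the number of $r$-cliques per
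vertex in $K_k$. We have
\[
\lambda=\frac{k-1}{r(r-1)}\binom{k-2}{r-2},\qquad
\binom L{r-2}\le\left(\frac L{k-2}\right)^{r-2}\binom{k-2}{r-2},\qquad
\frac L{k-2}\le1-\frac\eps2 .
\]
Hence $k\binom L{r-2}\le2r^2(1-\eps/2)^{r-2}\lambda$. Choose the absolute constant $r_0\ge4$ so that every
$k\ge r_0$ is large and $2r^2(1-\eps/2)^{r-2}\le1/500$ for all $r\ge r_0$. Then, for $r_0\le r\le k$,
\begin{equation}\label{small}
\binom L{r-1}\le k\binom L{r-2}\le\frac{\lambda}{500}.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{main}.}
Write $f=f_r$. We prove the following statement by induction on $n$.

\begin{quote}
$(*)$ Every $n$-vertex $T$-free graph $G$ satisfies $N_r(G)\le f(n)$. The inequality is strict if $n\ge k$
and $G$ is $K_k$-free.
\end{quote}

This implies the theorem. Indeed, by $(*)$ and Lemma \ref{facts}(ii), an extremal graph with at least $k$
vertices has a component $K_k$, and the rest of the graph is again extremal. After removing $a$ such
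components we are left with $b$ vertices that span $\binom br$ cliques of order $r$. They form a complete
graph if $b\ge r$, and they are unrestricted if $b<r$.

Statement $(*)$ is clear for $n\le k$, so let $n>k$. If $G$ contains $K_k$, we remove this component and use
induction. Suppose then that $G$ is $K_k$-free and, for a contradiction, that $N_r(G)\ge f(n)$. From now on
write $n=ak+b$ with $1\le b\le k$, so that $a\ge1$. By induction and \eqref{super}, every nonempty set
$U\subseteq V(G)$ satisfies
\begin{equation}\label{meet}
m_r(U)\ge f(n)-f(n-|U|)\ge f(|U|).
\end{equation}
For a single vertex $v$ the first inequality is strict, since $G-v$ is $K_k$-free and has at least $k$
vertices. So $v$ lies in more than $\binom{b-1}{r-1}$ cliques of order $r$, and therefore
\begin{equation}\label{mindeg}
\delta(G)\ge\max\{b,r-1\}.
\end{equation}

\noindent\textbf{Case 1.} $b\ge(1-\gamma)k$.

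\smallskip
By \eqref{mindeg} and Lemma \ref{HRSW}, $\Delta(G)\le k-1$. Then \eqref{meet} gives
$m_r(\Gamma[v])\ge\binom{d(v)+1}r$ for every $v$, so equality holds in Lemma \ref{CDlem}. Thus $G$ is a
disjoint union of at least two complete graphs, each of order between $r$ and $k-1$. Move one vertex from a
smallest component to a largest one among the others, keeping the components complete. This strictly
increases $N_r$, and all components still have order at most $k$. By \eqref{super}, the new graph has at
most $f(n)$ cliques of order $r$. Hence $N_r(G)<f(n)$, a contradiction.

\medskip
\noindent\textbf{Case 2.} $b<(1-\gamma)k$.

\smallskip
As long as the current graph has a vertex lying in fewer than $\lambda$ of its $r$-cliques, delete such a
vertex. If $k$ vertices were deleted, the first $k$ of them would meet fewer than $k\lambda=f(k)$ cliques of
order $r$, contrary to \eqref{meet}. So the process ends with a nonempty induced subgraph $H$ such that
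$|G|-|H|<k$ and every vertex of $H$ lies in at least $\lambda$ of the $r$-cliques of $H$.

By \eqref{small}, $\delta(H)>L$, and so $\Delta(H)\le k-1$ by Lemma \ref{HRSW}. Take any $v\in V(H)$. Its
neighborhood in $H$ has fewer than $k$ vertices and contains at least $\lambda>k\binom L{r-2}$ cliques of
order $r-1$. By Lemma \ref{facts}(iii), this neighborhood has an induced subgraph $K$ with $\delta(K)>L$.

Apply Theorem \ref{struct} to obtain $S$, $s$ and $J>0$. By (2), (3) and \eqref{small},
\begin{equation}\label{upper}
m_r(S)\le(k-J)\lambda+125kJ\binom L{r-2}\le k\lambda-\tfrac34J\lambda .
\end{equation}
If $s\ge k$, then \eqref{meet} gives $m_r(S)\ge f(k)=k\lambda$, which contradicts \eqref{upper}. So $s=k-j$,
where $1\le j\le J$ and $j<\eps k$. Then $b+j\le L$ and $n-s=(a-1)k+(b+j)$. By \eqref{meet} and
\eqref{small},
\[
m_r(S)\ge\binom kr+\binom br-\binom{b+j}r\ge k\lambda-j\binom L{r-1}\ge k\lambda-\frac{J\lambda}{500}.
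\]
This again contradicts \eqref{upper}, and $(*)$ follows. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{total}.}
Let $g(n)=\sum_{r\ge1}f_r(n)$, so that $g(ak+b)=a(2^k-1)+2^b-1$ for $0\le b\le k$. In this proof put
$\lambda=(2^k-1)/k$. Choose $k_0$ so that every $k\ge k_0$ is large and satisfies
\begin{equation}\label{small2}
k\le2^L,\qquad 1000\,k\,2^L\le\lambda .
\end{equation}

Let $G$ be a $T$-free graph of smallest order $n$ with $N(G)>g(n)$. Then $n>k$, and $G$ is $K_k$-free by
Lemma \ref{facts}(ii). Write $n=ak+b$ with $1\le b\le k$. Let $m(U)$ be the number of cliques that meet $U$.
By minimality and \eqref{super}, every nonempty $U$ satisfies
\begin{equation}\label{meet2}
m(U)>g(n)-g(n-|U|)\ge g(|U|).
\end{equation}
Taking $U=\{v\}$ gives $2^{d(v)}>2^{b-1}$, so $\delta(G)\ge b$. If $b\ge(1-\gamma)k$, then
$\Delta(G)\le k-1$ by Lemma \ref{HRSW}, and Lemma \ref{CRlem} gives a contradiction. Hence $b<(1-\gamma)k$.

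Repeatedly delete a vertex that lies in fewer than $\lambda$ cliques of the current graph. By
\eqref{meet2}, fewer than $k$ vertices are deleted. The remaining graph $H$ has $\delta(H)>L$ by
\eqref{small2}, and hence $\Delta(H)\le k-1$. The neighborhood in $H$ of any of its vertices contains at
least $\lambda-1>k2^L$ nonempty cliques. By Lemma \ref{facts}(iii), it has an induced subgraph $K$ with
$\delta(K)>L$.

Apply Theorem \ref{struct}. By (1), $s/k\le1-J/k+3.5J/k$. Using this in (2) for $r\le3$, we find that $G[S]$
has at most $(k-J)\lambda+3.5k^2J$ nonempty cliques. Together with (3) and \eqref{small2}, this yields
\[
m(S)\le(k-J)\lambda+14.5k^2J+125kJ2^L\le k\lambda-\tfrac34J\lambda .
\]
On the other hand, if $s\ge k$, then $m(S)>k\lambda$ by \eqref{meet2}. If $s=k-j$ with $j\ge1$, then $J\ge1$
and $b+j\le L$, so
\[
m(S)>k\lambda+2^b-2^{b+j}\ge k\lambda-2^L\ge k\lambda-\frac{J\lambda}{1000}.
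\]
Both cases contradict the upper bound on $m(S)$. \hfill$\square$

\end{document}
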